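\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Gluing equations and smoothability of tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give an elementary proof of Nishinou's criterion for
the smoothability of tropical curves whose superabundancy is supported
on a loop. The genus, the valences and the weights are arbitrary.
The family of curves is written down by two formulas, whose ingredients
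come from a linear contraction and the implicit function theorem in
finitely many variables. Log geometry, sheaf cohomology and
uniformization are not used. We also give a short proof of the
accompanying lattice point criterion in genus one.
\end{abstract}
\maketitle

\section{Introduction}
A curve in a toric variety leaves a graph behind when the variety
degenerates. Since the work of Mikhalkin \cite{M} and of Nishinou and
Siebert \cite{NS}, it has been a basic problem to decide which graphs
arise in this way. Given a tropical curve $(\Gamma,h)$, one proceeds
in two steps.
\begin{enumerate}
\item[Step 1:] Find a nodal curve with dual graph $\Gamma$, called a
pre-log curve, in the central fiber of the degeneration.
\item[Step 2:] Move it into the nearby fibers.
\end{enumerate}
For superabundant tropical curves either step can fail. The main
theorem of Nishinou's paper \cite{N} concerns Step 2
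(see Theorem \ref{thm:loop} for its full form, where $\Gamma$ has any
genus).

\begin{thm}\label{thm:1}
Suppose that $h\colon\Gamma\to\R^n$ has genus one and that $\R^n$ is
spanned by the directions of the edges which meet the loop.
Then every pre-log curve of type $(\Gamma,h)$ is smoothable.
\end{thm}

Its companion in \cite{N} concerns Step 1 (see Theorem \ref{thm:count}).

\begin{thm}\label{thm:2}
Under the same hypothesis, the families of pre-log curves of type
$(\Gamma,h)$ are in bijection with the interior lattice points of an
explicit lattice parallelotope which avoid finitely many explicit
hyperplanes.
\end{thm}

The proof of Theorem \ref{thm:1} in \cite{N} has two parts.
Log smooth deformation theory \cite{K,NS} and Serre duality reduce the
claim to the vanishing of a vector space $H$. This space is then
computed by presenting each component of the curve as the image of a
line in a projective space. In genus one there are other approaches.
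Speyer \cite{S} had earlier lifted well-spaced tropical curves by
Tate uniformization. Ranganathan, Santos-Parker and Wise \cite{RSW}
obtained a general smoothing criterion from a log smooth moduli space,
constructed with the help of elliptic singularities. Building on this,
Cela and Koyama \cite{CK} proved a correspondence theorem in which
lattice points of parallelotopes appear as multiplicities.

The proof given here needs none of these theories. The condition that
rational curves fit together to a pre-log curve is a system of explicit
equations. In Section \ref{sec:glue} we differentiate them, and a
partial fraction expansion shows that they are transverse exactly when
$H=0$. In Section \ref{sec:smooth} we show that opening the nodes only
perturbs the same equations holomorphically, so that a transverse
solution persists. The vanishing of $H$ then takes a few lines, and all
vertices are treated alike. The smoothability of regular tropical
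curves \cite{CFPU,N,Ty} comes out on the way.
In Section \ref{sec:count} we prove Theorem \ref{thm:2}. There we
avoid the reduction to a square matrix used in \cite{N}, which can lose
a condition (Example \ref{ex:2}).

The two theorems, the space $H$, and the passage from a multiplicative
equation to lattice points are due to Nishinou. The analytic device is
not new either. Opening nodes is classical \cite{F}. Traizet \cite{Tr}
constructs differentials on the resulting curves by a fixed point
argument, and combining opened nodes with the implicit function theorem
is his method in the theory of minimal surfaces. Our equation
\eqref{eq:fixed} is an integrated form, for rational components, of the
jump problem solved in \cite{GKN,HN}. Lang \cite{L} used periods of
differentials to approximate regular 3-valent tropical curves.
What this paper adds is the observation that, when the special points
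are allowed to move, this device proves the whole of Nishinou's
criterion directly.

\section{Preliminary}\label{sec:pre}
In this section we fix the notation. Let $N$ be a lattice of rank $n$,
$M$ its dual, and $T=N\otimes\C^*$. For $u\in N$ and $x\in\C^*$ we write
$x^u=u\otimes x\in T$. The character of $m\in M$ is $\chi^m$, and
$\exp\colon N_\C\to T$ is the exponential map.

\subsection{Tropical curves}
Let $\Gamma$ be a connected finite graph, with unbounded edges allowed
and with positive integral weights on the edges. Let
$h\colon\Gamma\to N_\R$ send the vertices to rational points and embed
each edge as a segment or a ray of rational slope. Different vertices
or edges may have the same image.

A \emph{flag} $f$ is a vertex $v$ together with an edge at $v$.
Let $u_f\in N$ be the primitive vector pointing from $h(v)$ along this
edge, multiplied by the weight. We write $F(v)$ for the set of flags at
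$v$, and $g\sim f$ when $g$ and $f$ are distinct flags at the same
vertex. The pair $(\Gamma,h)$ is a \emph{tropical curve} if
\begin{equation}\label{eq:bal}
\sum_{f\in F(v)}u_f=0\quad\text{for all }v.
\end{equation}
If the edge of $f\in F(v)$ is bounded, we call $f$ bounded and write
$\bar f\in F(\bar v)$ for the opposite flag. Then $u_{\bar f}=-u_f$ and
\[
h(\bar v)-h(v)=\ell_fu_f,\qquad \ell_f=\ell_{\bar f}>0 .
\]
We fix a set $F^+$ consisting of one flag from each bounded edge.
The \emph{genus} of a graph is its first Betti number, and a
\emph{loop} is a subgraph homeomorphic to a circle.

\begin{rem}
Under Assumption A of \cite{N}, the domain graph is 3-valent and $h$ may
contract subtrees. Our $\Gamma$ is obtained by collapsing these, and is
written $\Gamma_{\varphi_0}$ there. By balancing, the direction
assigned in \cite{N} to a contracted edge lies in the span of the $u_f$
at the resulting vertex, so the hypothesis of Theorem \ref{thm:1} is
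unchanged. We do not need to assume that $(\Gamma,h)$ deforms to an
immersive 3-valent curve.
\end{rem}

\subsection{Toric degenerations and pre-log curves on them}
Take a rational polyhedral decomposition $\mathscr P$ of $N_\R$ whose
1-skeleton contains $h(\Gamma)$. As in \cite{N,NS}, we add 2-valent
vertices and rescale so that $\mathscr P$ is integral, $h$ maps vertices
to vertices and edges onto edges, and all $\ell_f$ are integers.
The fan over $\mathscr P\times\{1\}$ defines a toric variety
$\mathfrak X\supset T\times\C^*$, and the last coordinate extends to
$t\colon\mathfrak X\to\C$. Let $X_0$ be the fiber over $0$.

We use only the charts of vertices and edges. For a vertex $v$, the map
\begin{equation}\label{eq:vchart}
(a,t)\mapsto(t^{h(v)}a,t)
\end{equation}
extends to an open embedding $T\times\C\to\mathfrak X$. It identifies
$T\times\{0\}$ with the open orbit of a component $X_{0,v}$ of $X_0$.
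Given $f\in F(v)$, attach to a monomial $\chi^mt^k$ the integers
\[
i=\la m,h(v)\ra+k,\qquad j=\la m,u_f\ra .
\]
The coordinate ring of the chart of the edge of $f$ is spanned by the
monomials with $i\ge0$, $j\ge0$ if $f$ is unbounded, and by those with
$i\ge0$, $i+\ell_fj\ge0$ if $f$ is bounded.

\begin{lem}\label{lem:chart}
The expression $(t^{h(v)}x^{u_f}a,t)$, $a\in T$, extends holomorphically
as a map to $\mathfrak X$ to all $(x,t)\in\C^2$ if $f$ is unbounded, and
to all $(x,y,t,s)\in\C^3\times\C^*$ with $xy=st^{\ell_f}$ if $f$ is
bounded.
\end{lem}
\begin{proof}
A monomial of the chart pulls back to $t^ix^j\chi^m(a)$. This is
holomorphic if $j\ge0$. If $j<0$, then $f$ is bounded and
$t^ix^j=s^jt^{i+\ell_fj}y^{-j}$.
\end{proof}

\begin{defn}
For each $v$ take $C_v\cong\PP^1$ with distinct points $p_f$,
$f\in F(v)$, and form a nodal curve $C_0$ by identifying $p_f$ with
$p_{\bar f}$ for all bounded $f$. A \emph{pre-log curve of type
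$(\Gamma,h)$} is a morphism $\varphi_0\colon C_0\to X_0$ restricting to
maps $\varphi_v\colon C_v\to X_{0,v}$ which leave the open orbit only
at the points $p_f$, and at $p_f$ meet the open part of the toric
divisor of direction $u_f$ with multiplicity equal to the weight.

It is \emph{smoothable} if it is the central fiber of a map
$\Phi\colon\mathfrak C\to\mathfrak X$ over a disc $0\in\Delta\subset\C$,
where $\mathfrak C\to\Delta$ is a proper flat family of nodal curves
which are smooth for $t\ne0$. We say that $(\Gamma,h)$ is smoothable if
some pre-log curve of this type is.
\end{defn}

Only the germ of the base at $0$ matters. Reducing $\Phi$ modulo powers
of $t$ gives the lifts of all orders considered in
\cite[Section 3]{N}.

\section{Gluing equations and the dual space of obstructions}
\label{sec:glue}
\subsection{Equations for pre-log curves}
Choose a coordinate $z$ on each $C_v$ in which all $p_f$ are finite.
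The condition on $\varphi_v$ says that $\chi^m\circ\varphi_v$ has
divisor $\sum_f\la m,u_f\ra p_f$ for every $m$. By \eqref{eq:bal}, the
maps with this property are exactly
\begin{equation}\label{eq:phi}
\varphi_v(z)=c_v\prod_{f\in F(v)}(z-p_f)^{u_f},\qquad c_v\in T .
\end{equation}
In the coordinate $x=z-p_f$ near $p_f$ we have
$\varphi_v=a_fx^{u_f}\exp\alpha_f(x)$, where
\begin{equation}\label{eq:a}
a_f=c_v\prod_{g\sim f}(p_f-p_g)^{u_g},\qquad
\alpha_f(x)=\sum_{g\sim f}u_g\log\Bigl(1+\frac{x}{p_f-p_g}\Bigr).
\end{equation}

\begin{lem}\label{lem:match}
Let $f\in F(v)$ be bounded. Then
$\varphi_v(p_f)=\varphi_{\bar v}(p_{\bar f})$ if and only if
$a_{\bar f}=a_fs_f^{u_f}$ for some $s_f\in\C^*$.
\end{lem}
\begin{proof}
A monomial of the chart of the edge vanishes at $\varphi_v(p_f)$ unless
$i=j=0$, and in that case its value is $\chi^m(a_f)$. The condition
$i=j=0$ is the same for $f$ and $\bar f$. So the two points agree if and
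only if $\chi^m(a_{\bar f}/a_f)=1$ for all $m\in M$ with
$\la m,u_f\ra=0$. These characters cut out the subtorus
$\{s^{u_f}\mid s\in\C^*\}$.
\end{proof}

Let $Y$ be the complex manifold of all data $\lambda=(c_v,p_f,s_f)$.
Here $c_v\in T$, the $p_f\in\C$ satisfy $p_f\ne p_g$ for $f\sim g$, and
$s_f=s_{\bar f}\in\C^*$ is given for bounded $f$. Define
\[
\Psi_0\colon Y\to T^{F^+},\qquad
\Psi_0(\lambda)=\bigl(a_fs_f^{u_f}/a_{\bar f}\bigr)_{f\in F^+}.
\]
By Lemma \ref{lem:match}, each solution of $\Psi_0=1$ gives a pre-log
curve, and every pre-log curve comes from a solution.

\subsection{The differential of the equations}
Call a collection of vectors $m_f\in M_\C$ a \emph{flow} if $m_f=0$ for
unbounded $f$, $m_{\bar f}=-m_f$ for bounded $f$, and
$\sum_{f\in F(v)}m_f=0$ for all $v$.

\begin{defn}\label{def:H}
The \emph{dual obstruction space} $H$ of $\varphi_0$ consists of the
flows which satisfy, at every vertex $v$ and identically in $z$,
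\begin{equation}\label{eq:H}
\Bigl\la\sum_{f\in F(v)}\frac{m_f}{z-p_f},\;
\sum_{f\in F(v)}\frac{u_f}{z-p_f}\Bigr\ra=0 .
\end{equation}
The \emph{support of superabundancy} is the union of the closed edges
of $\Gamma$ on which some element of $H$ is nonzero.
\end{defn}

\begin{rem}
This is the space $H^0(C_0,\mathcal N_{\varphi_0}^\vee\otimes\omega_{C_0})$
of \cite{N}. Indeed, flows are the residues of the $M_\C$-valued
sections of $\omega_{C_0}$, and the log conormal sheaf
$\mathcal N_{\varphi_0}^\vee\subset M\otimes\mathcal O_{C_0}$ is the
annihilator of the forms $d\log\varphi_v=\sum u_f\,dz/(z-p_f)$.
The proofs below use only Definition \ref{def:H}.
\end{rem}

\begin{prop}\label{prop:diff}
Let $\lambda_0\in\Psi_0^{-1}(1)$ give the pre-log curve $\varphi_0$.
Then $H$ is the annihilator of the image of $d\Psi_0$ at $\lambda_0$.
In particular, $\Psi_0$ is a submersion at $\lambda_0$ if and only if
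$H=0$.
\end{prop}
\begin{proof}
A covector on $T^{F^+}$ is a collection $(m_f)_{f\in F^+}$ in $M_\C$.
Extend it by $m_{\bar f}=-m_f$, and by zero on unbounded flags.
By \eqref{eq:a}, its pull back to $Y$ is
\[
\sum_v\Bigl\la\sum_{f\in F(v)}m_f,\,d\log c_v\Bigr\ra
+\sum_{f\in F^+}\la m_f,u_f\ra\frac{ds_f}{s_f}+\sum_fS_f\,dp_f,
\]
where
\[
S_f=\sum_{g\sim f}\frac{\la m_f,u_g\ra+\la m_g,u_f\ra}{p_f-p_g}.
\]
It vanishes if and only if $(m_f)$ is a flow and all the numbers
$\la m_f,u_f\ra$ and $S_f$ are zero. On the other hand, the partial
fraction expansion of the left hand side of \eqref{eq:H} is
\[
\sum_{f\in F(v)}\Bigl(\frac{\la m_f,u_f\ra}{(z-p_f)^2}
+\frac{S_f}{z-p_f}\Bigr).\qedhere
\]
\end{proof}

\section{Opening nodes and smoothability}\label{sec:smooth}
\subsection{Construction of the family}
We replace each node $xy=0$ by a neck $xy=s_ft^{\ell_f}$. On the neck we
look for a map of the form
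$(\text{constant})\cdot x^{u_f}\exp(\beta_f(x)+\beta_{\bar f}(y))$.
The functions $\beta_f$ are determined by a linear equation which is
always solvable. Only the constants remain to be matched, and this is a
perturbation of the equation $\Psi_0=1$.

\begin{prop}\label{prop:smooth}
A pre-log curve with $H=0$ is smoothable.
\end{prop}
\begin{proof}
Scale the coordinates $z$ so that $|p_f-p_g|>2$ whenever $f\sim g$, and
let $\lambda_0\in\Psi_0^{-1}(1)$ give $\varphi_0$. Let $W\subset Y$ be an
open neighborhood of $\lambda_0$ on which these inequalities persist and
the $s_f$ are bounded. Put $q_f=s_ft^{\ell_f}$. Take the disc $\Delta$
so small that $|q_f|<1/(4\nu)$ on $W\times\Delta$, where $\nu$ is the
largest valence of $\Gamma$. In the sums involving $\beta$ below,
unbounded flags are omitted.

\smallskip\noindent\emph{The linear equation.}
Let $\mathcal B$ be the space of tuples $\beta=(\beta_f)$, indexed by
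the bounded flags, of bounded holomorphic maps
\[
\beta_f\colon\{|x|<1\}\times W\times\Delta\to N_\C\cong\C^n
\]
vanishing at $x=0$. It is a Banach space for the supremum norm over all
flags and coordinates. We suppress the variables $(\lambda,t)$.
By \eqref{eq:a}, $(\alpha_f)\in\mathcal B$. Put
\[
R_f\beta(x)=\sum_{g\sim f}\beta_{\bar g}\Bigl(\frac{q_g}{x+p_f-p_g}\Bigr).
\]
There are fewer than $\nu$ terms, and each argument has modulus less
than $1/(4\nu)$. So the Schwarz lemma gives
$\|R_f\beta\|\le\frac14\|\beta\|$. Hence
$\beta\mapsto(\alpha_f+R_f\beta-R_f\beta(0))_f$ is a contraction of
$\mathcal B$ with constant $\frac12$. Its fixed point satisfies
\begin{equation}\label{eq:fixed}
\alpha_f(x)+R_f\beta(x)=\beta_f(x)+\rho_f,\qquad\rho_f=R_f\beta(0).
\end{equation}
The map $\rho_f$ is holomorphic on $W\times\Delta$. It vanishes at
$t=0$, because all $q_g$ do.

\smallskip\noindent\emph{The constants.}
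Put $A_f=a_f\exp\rho_f$ and
$\Psi(\lambda,t)=(A_fs_f^{u_f}/A_{\bar f})_{f\in F^+}$.
Then $\Psi(\cdot,0)=\Psi_0$, which is a submersion at $\lambda_0$ by
Proposition \ref{prop:diff}. After shrinking $\Delta$, the implicit
function theorem gives a holomorphic map $\lambda\colon\Delta\to W$ with
$\lambda(0)=\lambda_0$ along which
\begin{equation}\label{eq:const}
A_{\bar f}=A_fs_f^{u_f}\quad\text{for all bounded }f.
\end{equation}
From now on all quantities, including the maps \eqref{eq:phi}, are
evaluated at $(\lambda(t),t)$.

\smallskip\noindent\emph{The curve.}
For a vertex $v$, and for a bounded edge $e$ with flags $f,\bar f$, put
\begin{align*}
\mathfrak C_v&=\{(z,t)\in\PP^1\times\Delta\mid
 |z-p_f|>\tfrac12\text{ for all bounded }f\in F(v)\},\\
\mathfrak C_e&=\{(x_f,x_{\bar f},t)\in\C^2\times\Delta\mid
 |x_f|<1,\ |x_{\bar f}|<1,\ x_fx_{\bar f}=q_f\}.
\end{align*}
Since $|q_f|<\frac14$, the subsets $|x_f|>\frac12$ and
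$|x_{\bar f}|>\frac12$ of $\mathfrak C_e$ are disjoint, and each is a
copy of $\{\frac12<|x|<1\}\times\Delta$. For every bounded $f\in F(v)$,
glue the subset $|x_f|>\frac12$ to $\mathfrak C_v$ by $x_f=z-p_f$.
This is the usual opening of nodes. It gives a proper flat family
$\mathfrak C\to\Delta$ with central fiber $C_0$. The other fibers are
smooth, since $q_f\ne0$ for $t\ne0$.

\smallskip\noindent\emph{The map.}
For $t\ne0$, define the $T$-component of $\Phi$ on these pieces by
\begin{align}
\Phi_v&=t^{h(v)}\,\varphi_v(z)\,
 \exp\sum_{g\in F(v)}\beta_{\bar g}\Bigl(\frac{q_g}{z-p_g}\Bigr),
 \label{eq:Pv}\\
\Phi_e&=t^{h(v)}A_f\,x_f^{u_f}\,
 \exp\bigl(\beta_f(x_f)+\beta_{\bar f}(x_{\bar f})\bigr),
 \label{eq:Pe}
\end{align}
where in \eqref{eq:Pe} $f\in F(v)$ is a flag of $e$. It does not matter
which of the two flags is used, because by \eqref{eq:const}
\[
t^{h(\bar v)}A_{\bar f}\,x_{\bar f}^{u_{\bar f}}
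=t^{h(v)}A_f\,\bigl(s_ft^{\ell_f}/x_{\bar f}\bigr)^{u_f}
=t^{h(v)}A_f\,x_f^{u_f}.
\]
On the overlap $\frac12<|x_f|<1$, the term $g=f$ in \eqref{eq:Pv} is
$\beta_{\bar f}(x_{\bar f})$ and the other terms add up to
$R_f\beta(x_f)$. Thus, by \eqref{eq:fixed},
\[
\Phi_v=t^{h(v)}a_fx_f^{u_f}
\exp\bigl(\alpha_f(x_f)+R_f\beta(x_f)+\beta_{\bar f}(x_{\bar f})\bigr)
=\Phi_e .
\]

The exponential factors in \eqref{eq:Pv} and \eqref{eq:Pe} are
holomorphic maps to $T$ on the whole of $\mathfrak C_v$ and
$\mathfrak C_e$. So $(\Phi_e,t)$ extends to
$\mathfrak C_e\to\mathfrak X$ by Lemma \ref{lem:chart}. Likewise
$(\Phi_v,t)$ extends to $\mathfrak C_v\to\mathfrak X$, by
Lemma \ref{lem:chart} near the points $p_f$ with $f$ unbounded, and by
\eqref{eq:vchart} elsewhere. The extensions agree on the overlaps by
continuity, and define $\Phi\colon\mathfrak C\to\mathfrak X$ over
$\Delta$. At $t=0$ the exponential factor in \eqref{eq:Pv} is $1$.
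Therefore $\Phi$ equals $\varphi_0$ on a nonempty open subset of each
component of $C_0$, and hence on all of $C_0$.
\end{proof}

\subsection{Regular tropical curves}
Let $V$ be the set of vertices. The tropical curve is \emph{regular} if
the linear map
\begin{equation}\label{eq:reg}
N_\R^{V}\oplus\R^{F^+}\to N_\R^{F^+},\qquad
(\gamma,\sigma)\mapsto(\gamma_v-\gamma_{\bar v}+\sigma_fu_f)_{f\in F^+}
\end{equation}
is surjective, where $v,\bar v$ are the vertices of $f,\bar f$.
The cokernel of the first summand is
$\operatorname{Hom}(H_1(\Gamma),N_\R)$, so this is the surjectivity of
the abundancy map of \cite{CFPU,N}.

\begin{cor}
If $(\Gamma,h)$ is regular, then pre-log curves of this type exist with
arbitrarily prescribed points $p_f$, and all of them are smoothable.
\end{cor}
\begin{proof}
For fixed $p_f$, the map $\Psi_0$ is a translate of a homomorphism of
tori whose differential is the complexification of \eqref{eq:reg}.
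So it is a surjective submersion, and Propositions \ref{prop:diff} and
\ref{prop:smooth} apply.
\end{proof}

\subsection{Tropical curves whose superabundancy is supported on a loop}
A flow cannot be nonzero on exactly one flag at a vertex. So the support
of superabundancy is a compact graph without 1-valent vertices.
If it has genus one, as is assumed in \cite[Subsection 6.2]{N}, it is
therefore a loop. If $\Gamma$ itself has genus one, it is contained in
the loop of $\Gamma$. Thus the following covers both Theorem \ref{thm:1}
and its extension to higher genus in \cite{N}.

\begin{thm}\label{thm:loop}
Let $\varphi_0$ be a pre-log curve of type $(\Gamma,h)$ whose support of
superabundancy is contained in a loop $L$. Suppose that the vectors
$u_f$, for $f\in F(v)$ and $v\in L$, span $N_\R$.
Then $\varphi_0$ is smoothable.
\end{thm}
\begin{proof}
Orient $L$, and let $v_+,v_-\in F(v)$ be the outgoing and the incoming
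flag of $L$ at $v\in L$. An element of $H$ is a flow supported on $L$.
So there is a single $m\in M_\C$ with $m_{v_\pm}=\pm m$ for all
$v\in L$. Equation \eqref{eq:H} at $v$ becomes
\[
\Bigl(\frac1{z-p_{v_+}}-\frac1{z-p_{v_-}}\Bigr)
\sum_{f\in F(v)}\frac{\la m,u_f\ra}{z-p_f}=0 .
\]
The first factor is a nonzero rational function. Hence the second is
zero, and so are its residues $\la m,u_f\ra$. These $u_f$ span $N_\R$,
so $m=0$. Thus $H=0$, and Proposition \ref{prop:smooth} applies.
\end{proof}

\section{Lattice points and existence of pre-log curves of genus one}
\label{sec:count}
In this section $(\Gamma,h)$ is as in Theorem \ref{thm:1}, with oriented
loop $L$ and flags $v_\pm$ as above. Let $\bar A\subset N_\R$ be the span
of the directions of the edges of $L$. Put $\bar N=N/(N\cap\bar A)$ and
$\bar T=\bar N\otimes\C^*$, and write $\bar u_f\in\bar N$ for the image
of $u_f$.

On $C_v$, $v\in L$, take a coordinate $\zeta$ which is $0$ at $p_{v_-}$
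and $\infty$ at $p_{v_+}$. Let $\zeta_f\in\C^*$ be its value at $p_f$ for
the other flags $f$. If there are such flags, select one of them, with
$\bar u_f\ne0$ if possible, and scale $\zeta$ so that $\zeta_f=1$ for it.
Let $\mathcal E$ be the set of flags at vertices of $L$ which are neither
in $L$ nor selected. The moduli of the pointed curves $C_v$, $v\in L$,
are then the tuples $(\zeta_f)\in(\C^*)^{\mathcal E}$ with
\begin{equation}\label{eq:distinct}
\zeta_f\ne1,\qquad\zeta_f\ne\zeta_g\quad(f\sim g).
\end{equation}
The following is the product condition of \cite[Section 7]{N} in these
coordinates. It is a limit of the relation on the Tate curve used in
\cite{S}.

\begin{lem}\label{lem:prod}
Given pointed curves $C_v$ for all vertices $v$ of $\Gamma$, there is a
pre-log curve with these components if and only if
\begin{equation}\label{eq:prod}
\prod_{f\in\mathcal E}\zeta_f^{\bar u_f}=1\quad\text{in }\bar T .
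\end{equation}
\end{lem}
\begin{proof}
For any $s_f$, the equations of Lemma \ref{lem:match} along a spanning
tree can be solved successively for the $c_v$. The one remaining
equation can be replaced by the product of the equations around $L$,
\[
\prod_{v\in L}\frac{a_{v_-}}{a_{v_+}}=\prod_{v\in L}s_{v_+}^{u_{v_+}},
\]
from which the $c_v$ cancel. Since $\C^*$ is divisible, the right hand
side runs over the kernel of $T\to\bar T$. So a solution exists if and
only if the left hand side maps to $1\in\bar T$.

The projection of $\varphi_v$ to $\bar T$ is a constant times
$\prod(\zeta_f-\zeta)^{\bar u_f}$, the product being over
$F(v)\setminus\{v_\pm\}$. It is regular at $0$ and $\infty$, and its
values there are the images of $a_{v_-}$ and $a_{v_+}$. Since the
exponents sum to zero, the ratio of these values is
$\prod\zeta_f^{\bar u_f}$.
\end{proof}

Let $\mathcal D\subset(\C^*)^{\mathcal E}$ be the set defined by
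\eqref{eq:distinct} and \eqref{eq:prod}. By a \emph{family} of pre-log
curves we mean all those whose moduli lie in one connected component of
$\mathcal D$. As in \cite{N}, different ways of gluing the same pointed
curves belong to the same family.

Let $G\colon\Z^{\mathcal E}\to\bar N$ be the matrix with columns
$\bar u_f$. By \eqref{eq:bal} and the hypothesis, it is surjective over
$\R$. Let $\mathcal L$ be the set of linear forms $X_f$ and $X_f-X_g$
($f\sim g$) on $\R^{\mathcal E}$. Let $\mathcal M$ be the finite set of
linear forms $\mu$ on $\bar N_\R$ with $\mu\circ G\in\mathcal L$.
We define an open lattice parallelotope $P\subset\bar N_\R$ as follows.
\begin{enumerate}
\item[(a)] If the nonzero columns of $G$ form a basis of $\bar N_\R$,
then $P$ is the open parallelotope spanned by them.
\item[(b)] Otherwise, take a basis $(e_i)$ of $\bar N$ and positive
integers $d_i$ with $G\Z^{\mathcal E}=\bigoplus_i\Z d_ie_i$, and put
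$P=\{\sum y_ie_i\mid0<y_i<d_i+1\}$.
\end{enumerate}
Let $\Pi$ be the union of the finitely many hyperplanes $\{\mu=k\}$,
$\mu\in\mathcal M$, $k\in\Z$, which meet $P$.

\begin{thm}\label{thm:count}
The families of pre-log curves of type $(\Gamma,h)$ are in bijection
with the lattice points of $P\setminus\Pi$.
\end{thm}
\begin{proof}
Writing $\zeta_f=e^{2\pi\sqrt{-1}X_f}$, we have
\[
\mathcal D=\{X\in\C^{\mathcal E}\mid GX\in\bar N,\
 l(X)\notin\Z\text{ for all }l\in\mathcal L\}/\Z^{\mathcal E}.
\]
Fix $y\in\bar N$ and consider the complex affine space $\{GX=y\}$.
A form $l\in\mathcal L$ is constant on it exactly when $l=\mu\circ G$
for some $\mu\in\mathcal M$, and then its value is $\mu(y)$. For any
other $l$, the condition $l(X)\notin\Z$ removes a locally finite union
of complex hyperplanes. So what remains of this affine space is empty if
$\mu(y)\in\Z$ for some $\mu\in\mathcal M$, and is nonempty and connected
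otherwise. Hence the components of $\mathcal D$ correspond to the classes
\[
y\in\bar N/G\Z^{\mathcal E}\quad\text{with}\quad
\mu(y)\notin\Z\ \text{ for all }\mu\in\mathcal M .
\]
It remains to see that each such class has exactly one representative
in $P$. In case (b) this is true of every class. In case (a), every
class has exactly one representative whose coordinates $y_f$ with
respect to the nonzero columns lie in $[0,1)$. These coordinates belong
to $\mathcal M$, so for the classes in question none of them is zero.
\end{proof}

In case (a), $\Pi$ is the union of the diagonals $y_f=y_g$, $f\sim g$.
On the family of a lattice point $y$, the $\zeta_f$ with $\bar u_f\ne0$
have the constant values $e^{2\pi\sqrt{-1}y_f}$. So we recover exactly
the count of \cite[Section 7]{N}, which also appears in
\cite[Theorem D]{CK}. Together with Theorem \ref{thm:loop}, we obtain
the following.

\begin{cor}
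A tropical curve as in Theorem \ref{thm:1} is smoothable if and only if
$P\setminus\Pi$ contains a lattice point.\qed
\end{cor}

\subsection{Examples}
\begin{example}
Suppose that $\bar N=\Z$ and that exactly two flags at vertices of $L$
have $\bar u_f\ne0$. They lie at the same vertex and have
$\bar u_f=\pm w$, $w>0$. Selecting the negative one, we get $P=(0,w)$
and $\Pi=\emptyset$. There are $w-1$ families, all smoothable.
The cases $w=1,2$ are treated in \cite[Subsection 6.1]{N}.
\end{example}

\begin{example}\label{ex:2}
In $\R^3$, join two vertices placed at $0$ and $2e_3$ by two edges of
weight two. At $2e_3$ attach an unbounded edge with $u=4e_3$.
At $0$ attach four unbounded edges with
\[
u_1=e_1-e_3,\quad u_2=-e_1-e_3,\quad u_3=2e_2-e_3,\quad u_4=-2e_2-e_3,
\]
and select the last. Equation \eqref{eq:prod} reads
$\zeta_1\zeta_2^{-1}=1$, $\zeta_3^2=1$. The first equation contradicts
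\eqref{eq:distinct}, so there is no pre-log curve.
Theorem \ref{thm:count} detects this through the form
$e_1^\vee\in\mathcal M$, which is integral at every lattice point.

The reduction to a square matrix in \cite[Section 7]{N} regards an
equation with two unknowns of its own as always solvable. Here it would
keep only $\zeta_3^2=1$, which has the solution $\zeta_3=-1$. This is
why our $P$ and $\Pi$ in case (b) differ from the ones given there.
\end{example}

\end{document}
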